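# Weak mixing and induced systems: a short proof from the graphs of the iterates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akin, Auslander and Nagar proved that a continuous map $f$ of a metric space $X$ is weakly mixing if and only if it induces a transitive map on the compact subsets of $X$, or on the continuous maps from a Cantor set to $X$. The product of the three systems is then weakly mixing. We give a self-contained proof in two steps. The graph of $f^n$ is invariant under $f\times f$, and with this observation each hypothesis directly yields a graph meeting any prescribed finite family of nonempty open sets. Rounding to finitely many points of that graph then gives all the conclusions at once.

## 1. The theorem

Let $X$ be a nonempty metric space, $f:X\to X$ a continuous map, and $K$ a Cantor set. We assume no compactness, completeness or separability of $X$, and no surjectivity of $f$.

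Let $2^X$ be the space of nonempty compact subsets of $X$ with the Hausdorff metric. Let $\mathcal C(K,X)$ be the space of continuous maps $K\to X$ with the supremum metric. The map $f$ acts on these spaces by $A\mapsto f(A)$ and $u\mapsto f\circ u$. Finite products carry the maximum metric and the coordinatewise action. All metrics are written $d$.

As in [1], *opene* means open and nonempty. A map $g$ is *transitive* if for all opene $U,V$ there is $n\ge1$ such that $g^n(U)$ meets $V$. It is *weakly mixing* if $g\times g$ is transitive.

**Theorem** (Akin–Auslander–Nagar [1, Theorem 2.4]). *The following are equivalent.*

- **(a)** *$f$ is weakly mixing.*
- **(b)** *The induced map on $\mathcal C(K,X)$ is transitive.*
- **(c)** *The induced map on $2^X$ is transitive.*

*When these conditions hold, the system on $X\times\mathcal C(K,X)\times2^X$ is weakly mixing, and so is each of the two induced systems.*

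This is the central theorem of [1]. It supplies the transitive points and Kronecker sets which that paper goes on to study.

### Previous proofs

Bauer and Sigmund [4] showed that weak mixing passes to the hyperspace. The equivalence of (a) and (c) is due independently to Banks [3], Peris [11], and Liao, Wang and Zhang [9]. Condition (b) and the product statement were added in [1].

The shortest proof of the full theorem that I can assemble from the literature has four parts.

1. Furstenberg's intersection lemma for hitting-time sets, followed by an induction, shows that (a) makes every power $X^k$ transitive ([6, Proposition II.3], [7, Theorem 1.51]).
2. Approximation by step functions gives (b), and the map $u\mapsto u(K)$ then gives (c).
3. A separate criterion for weak mixing gives (c)$\Rightarrow$(a). The paper [1] uses Petersen's criterion [12]. Banks's criterion [2, Lemma 5] is quicker: $f$ is weakly mixing if every opene set has an iterate meeting any two given opene sets. A short proof of it appears in [13, proof of Theorem 3.3].
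4. A second pass, applied to product systems, gives the last assertion.

The results of Furstenberg and Banks remain the standard inputs in recent work on induced systems; see [8, Appendix A] and [10, §3.1].

### What is new

The contribution is the proof. It replaces parts 1 and 3 by one argument, and parts 2 and 4 by one construction. Put
$$T=f\times f,\qquad \Gamma_n=\{(x,f^n(x)):x\in X\}\quad(n\ge1),$$
and consider two further statements.

- **(G)** *Given finitely many opene subsets of $X\times X$, some graph $\Gamma_n$ meets them all.*
- **(P)** *Every finite product of copies of $X$, $\mathcal C(K,X)$ and $2^X$ is transitive.*

We prove
$$\text{(a) or (b) or (c)}\ \Longrightarrow\ \text{(G)}\ \Longrightarrow\ \text{(P)}.$$
This proves the theorem, because (a), (b), (c) and the final assertions are all instances of (P). The proof quotes no result from dynamics.

## 2. The proof

Let $g$ be a continuous transitive map and let $O$ be opene. By definition, the open set $\bigcup_{m\ge1}g^{-m}(O)$ is dense. In particular $g^{-1}(O)$ is opene, and hence so is every $g^{-m}(O)$. Since finitely many dense open sets have a common point,
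$$\text{for opene }O_1,\dots,O_k\text{ there are }m_1,\dots,m_k\ge 1\text{ with }\bigcap_i g^{-m_i}(O_i)\neq\emptyset. \tag{1}$$

### Step 1. Each of (a), (b), (c) implies (G)

We may take the given sets to be opene boxes $W_i=U_i\times V_i$, for $1\le i\le k$. Since $T(\Gamma_n)\subset\Gamma_n$, a graph that meets $T^{-m}(W_i)$ also meets $W_i$. So we may pull each box back by its own amount. It suffices to find $m_1,\dots,m_k$ and $n$ such that $\Gamma_n$ meets all the boxes
$$W_i'=T^{-m_i}(W_i)=f^{-m_i}(U_i)\times f^{-m_i}(V_i).$$

**Under (a), make the boxes overlap.** By (1) for $T$, choose the $m_i$ so that $\bigcap_iW_i'$ contains an opene box $U\times V$. Transitivity of $T$, applied to $U\times X$ and $V\times X$, gives $n$ such that $f^n(U)$ meets $V$. Then $\Gamma_n$ meets $U\times V$, and hence every $W_i'$.

**Under (b) or (c), make their first sides overlap.** Either hypothesis gives the following:
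$$\text{for opene }U,O_1,\dots,O_k\subset X,\text{ some }f^n(U)\text{ meets every }O_i. \tag{2}$$
Under (c), apply transitivity to the opene families
$$\{A\in 2^X:A\subset U\}\quad\text{and}\quad\{A\in 2^X:A\text{ meets every }O_i\}.$$
Under (b), apply it to their preimages under the $1$-Lipschitz map $u\mapsto u(K)$. These preimages are nonempty: both families contain finite sets, and every nonempty finite set is the image of a locally constant map on $K$.

By (2) with $k=1$, the map $f$ is transitive. By (1) for $f$, choose the $m_i$ so that $U=\bigcap_if^{-m_i}(U_i)$ is opene. By (2), some $f^n(U)$ meets all the opene sets $f^{-m_i}(V_i)$. Then $\Gamma_n$ meets every $W_i'$.

### Step 2. (G) implies (P)

Let $y,z$ be points of such a product and let $\varepsilon>0$. We need $n\ge1$ and a point within $\varepsilon$ of $y$ whose $n$th iterate is within $\varepsilon$ of $z$.

Each coordinate of $y$ or $z$ is a point, a compact set, or a map with compact image. Let $Q\subset X$ be the union of these points, sets and images. Cover the compact set $Q\times Q$ by opene sets $W_1,\dots,W_k\subset X\times X$ of diameter less than $\varepsilon$. By (G), there are $n$ and $x_1,\dots,x_k$ with $(x_i,f^n(x_i))\in W_i$. Thus
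$$(p,q)\in W_i\quad\Longrightarrow\quad d(x_i,p)<\varepsilon\ \text{ and }\ d(f^n(x_i),q)<\varepsilon. \tag{3}$$
With this one $n$, we treat each pair of corresponding coordinates of $y$ and $z$.

- **Points $p,q$.** Take any $x_i$ with $(p,q)\in W_i$, and use (3).

- **Sets $A,B$.** Take the nonempty finite set
$$E=E(A,B)=\{x_i: W_i\text{ meets }A\times B\}.$$
The sets $W_i$ used here all meet $A\times B$, and together they cover it. So by (3), every point of $E$ is within $\varepsilon$ of a point of $A$, and conversely. The same holds for $f^n(E)$ and $B$. Hence $d(E,A)<\varepsilon$ and $d(f^n(E),B)<\varepsilon$.

- **Maps $u,v$.** The open sets $K_i=\{t\in K:(u(t),v(t))\in W_i\}$ cover $K$. Since $K$ is compact and has a base of clopen sets, it has a finite clopen partition with each piece inside some $K_i$. For each piece choose such an $i$, and let $w$ take the value $x_i$ on that piece. Then $w$ is continuous, and (3) gives $d(w,u)<\varepsilon$ and $d(f^n\circ w,v)<\varepsilon$.

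These choices are the coordinates of the required point. This proves (P), and with it the theorem. $\blacksquare$

## 3. A corollary from the same construction

In [1] the next result is deduced from the theorem using two more facts: every nonempty compact metric space is a continuous image of $K$, and $K$ is homogeneous. Step 2 gives it without either.

**Corollary** ([1, Corollary 2.5]). *If $f$ is weakly mixing, then so are the induced systems on*
$$\mathrm{INC}=\{(A,A'):A\subset A'\},\quad \mathrm{INT}=\{(A,A'):A\cap A'\ne\emptyset\},\quad \mathrm{EPS}=\{(p,A):p\in A\}.$$

*Proof.* Each of these sets $R$ is mapped into itself. Apply Step 2 to $y,z\in R\times R$. The point it constructs again lies in $R\times R$, for the following reasons.

- If $A\subset A'$ and $B\subset B'$, then $E(A,B)\subset E(A',B')$.
- If $p\in A\cap A'$, $q\in B\cap B'$ and $(p,q)\in W_i$, then $x_i\in E(A,B)\cap E(A',B')$.
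- If $p\in A$, $q\in B$ and $(p,q)\in W_i$, then $x_i\in E(A,B)$.

So $R\times R$ is transitive. $\blacksquare$

## 4. Comparison and credit

| Task | Previous route | Here |
|---|---|---|
| From (a), get one time serving many pairs of open sets | Intersection lemma and induction | Pull the boxes back until they overlap |
| Get the same from (c) | Petersen's or Banks's criterion, then the intersection lemma and induction | Pull the boxes back until their first sides overlap |
| Prove transitivity of the induced systems | Subsystems isomorphic to $X^k$, their density, and a factor map | Round using (3) |
| Prove weak mixing of the triple product | Reapply the argument to product systems | Already done, since one $n$ serves every coordinate |

Condition (G) restates transitivity of all the powers $X^k$. Any proof of (a)$\Rightarrow$(b) must establish this, because $X^k$ is a factor of $\mathcal C(K,X)$. Step 1 proves it from the definitions. All that remains of the usual induction is the fact that finitely many dense open sets intersect.

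The saving in the converse comes from using more of the hypothesis. The previous route takes from (c) only the case $k=2$ of (2), and then needs two lemmas to return to arbitrary $k$. But (c) gives (2) for every $k$ at no extra cost, and (G) follows without passing through (a).

Several of the underlying ideas are old. Pulling open sets back by a commuting iterate is the mechanism in both Furstenberg's and Banks's lemmas. Step 1 expresses it as the invariance of $\Gamma_n$ and applies it to all the boxes at once. The graphs $\Gamma_n$ are the off-diagonals familiar from topological self-joinings [5]. Case (a) parallels the argument that a transitive map with dense periodic points has a periodic orbit through any finitely many opene sets (see [14]), with graphs in place of periodic orbits. Approximation by finite sets and by step functions comes from [4] and [1]. I know of no earlier proof of the theorem by the two steps above.
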